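\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Gaps in the torsion of tensor powers of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 13C12, 13C15, 13D07}
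\keywords{Tensor power, torsion, depth function, generic module, Acyclicity Lemma, Segre product}

\begin{abstract}
We determine which tensor powers of a module can be torsion-free, and prove the following: let $r$ be a positive integer and let $\Sigma$ be any subset of $\{1,\dots,r\}$. Then there is a module $M$ of rank $r$ over a one-dimensional local domain such that $M^{\otimes n}$ is torsion-free if and only if $n\in\Sigma$. No other sets occur for nonfree modules of rank $r$. Every finite set also occurs over a normal Cohen--Macaulay isolated singularity. As an application, every eventually constant function with nonnegative integer values is the depth function of the tensor powers of a module.
\end{abstract}

\maketitle

\section{Introduction}

Auslander \cite{Au} discovered that, over an unramified regular local ring, freeness of a finitely generated module can be read off from the torsion in its tensor powers. Lichtenbaum \cite{Li} later removed the restriction on ramification. For a finitely generated module $M$ over a domain $R$, set
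$$\Sigma(M)=\{n\geq 1: M^{\otimes n} \text{ is torsion-free}\},$$
where the tensor power is taken over $R$. In this notation their result is:

\begin{thm}[Auslander \cite{Au}, Lichtenbaum \cite{Li}]\label{AL}
Let $R$ be a regular local ring and let $M$ be a nonfree finitely generated $R$-module. If $n\in\Sigma(M)$, then (i) $\{1,\dots,n\}\subseteq\Sigma(M)$, and (ii) $n<\dim(R)$.
\end{thm}

Thus torsion, once it appears in a tensor power, stays in all the higher ones. Avramov and Iyengar \cite[\S 3]{AI} proved the same persistence for modules essentially of finite type over smooth bases, on the way to their criterion for flatness. Part (ii) does not survive over singular rings: Huneke and Wiegand \cite[4.7]{HW} found nonfree modules with torsion-free tensor square over one-dimensional domains. The following general restriction remains; see (\ref{alt}).

\begin{thm}[Celikbas--Iyengar--Piepmeyer--Wiegand \cite{CIPW}]\label{rank}
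Let $R$ be a local domain and let $M$ be a nonfree finitely generated $R$-module of rank $r$. Then $\Sigma(M)\subseteq\{1,\dots,r\}$.
\end{thm}

Vasconcelos \cite[\S 8]{V} asked whether every local domain $R$ has \emph{one} exponent that lies outside $\Sigma(M)$ for all nonfree $M$. In \cite{CIPW} the question is asked for \emph{all} exponents beyond a bound depending on $R$. The two questions would be the same if Theorem \ref{AL}(i) held over every local domain. This raises the problem of deciding whether it does and, more generally, of describing the sets $\Sigma(M)$.

\begin{rmk}\label{persist}
The torsion that proves Theorem \ref{rank} does persist. It is exhibited by an element $\tau\in M^{\otimes s}$ which is a minimal generator, and then $\tau\otimes m$ is a nonzero torsion element of $M^{\otimes(s+1)}$ for each minimal generator $m$ of $M$. A gap in $\Sigma(M)$ therefore requires a nonzero torsion element which is killed by tensoring with further copies of $M$.
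\end{rmk}

Our main aim is to solve this problem. It turns out that Theorem \ref{rank} is the only restriction; see Theorems \ref{curve} and \ref{normal}.

\begin{thm}\label{main}
Let $r$ be a positive integer and let $\Sigma$ be a subset of $\{1,\dots,r\}$.
\begin{enumerate}[\rm(i)]
\item There is a nonfree finitely generated module $M$ of rank $r$ over a one-dimensional local domain such that $\Sigma(M)=\Sigma$.
\item There is a nonfree finitely generated module $M$ over a normal Cohen--Macaulay local domain with an isolated singularity such that $M$ is free on the punctured spectrum and $\Sigma(M)=\Sigma$.
\end{enumerate}
\end{thm}

For example, $M^{\otimes r}$ can be torsion-free while every other tensor power of $M$, including $M$ itself, has torsion.

Both parts start from the cokernel of a generic matrix. Its low tensor powers have linear resolutions, by the Acyclicity Lemma. We test these resolutions against a module of Loewy length two, and find that one graded piece of $\Tor_j$ is nonzero for the $j$th tensor power and for no other power in the range we need. We then construct rings that see only this graded piece. The idea of testing a generic resolution against such a module goes back to Heitmann's counterexample to rigidity of Tor \cite{He}.

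We are also interested in the function $n\mapsto\depth(M^{\otimes n})$, which has been studied in \cite{As} and \cite[\S 5]{ACS}. For powers of ideals, Herzog and Hibi \cite{HH} conjectured that every eventually constant function with nonnegative integer values is a depth function, and H\`a, Nguyen, Trung and Trung \cite{HNTT} proved this. Corollary \ref{depthfn} establishes the corresponding statement for tensor powers.

We should stress that our rings depend on $\Sigma$. Hence we do \emph{not} settle the question about a fixed ring:

\begin{ques}[\cite{V}, \cite{CIPW}]\label{fixed}
Let $R$ be a local domain. Is there an integer $b$ such that $\Sigma(M)\subseteq\{1,\dots,b\}$ for every nonfree finitely generated $R$-module $M$?
\end{ques}

For a Cohen--Macaulay local domain of dimension $d$ and multiplicity $e$, Vasconcelos \cite[\S 8]{V} proposed $d+e-1$ as a test exponent. In Proposition \ref{sharp} we show that for $d=1$ this exponent cannot be lowered, whatever the multiplicity.

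\section{Definitions and Preliminary Results}

\begin{chunk}\textbf{Conventions.}\label{conv}
Rings are commutative and Noetherian, and $k$ denotes a field. Unadorned tensor products are over $k$, except that a tensor power $M^{\otimes n}$ of a module is taken over its ring. We write $\tors(M)$ for the torsion submodule of a module $M$ over a domain, and $[1,r]$ for $\{1,\dots,r\}$. We often use the following: if a map from $M$ to a torsion-free module becomes injective over the fraction field, then its kernel is $\tors(M)$.
\end{chunk}

\begin{chunk}\textbf{Alternating Tensors.}\label{alt}
We recall the argument of \cite{CIPW}. Let $(R,\fm)$ be a local domain with fraction field $K$. Suppose that $m_1,\dots,m_s$ are part of a minimal generating set of $M$ and are linearly dependent in $K\otimes_R M$. For $n\geq s$, the element
$$\sum_{\sigma\in S_s}\sgn(\sigma)\, m_{\sigma(1)}\otimes\dots\otimes m_{\sigma(s)}\otimes m_1^{\otimes(n-s)}\in M^{\otimes n}$$
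is nonzero modulo $\fm$ and is zero over $K$. Hence $\Sigma(M)\subseteq[1,s-1]$. If $M$ is nonfree of rank $r$, then one can take $s=r+1$, which gives Theorem \ref{rank}.
\end{chunk}

\begin{chunk}\textbf{Presentations of Tensor Powers.}\label{pres}
Let $A$ be a $k$-algebra and let $V$ be a finite-dimensional vector space. For a $k$-subspace $Z\subseteq A\otimes V$, let $Z^{[n]}\subseteq A\otimes V^{\otimes n}$ be the sum of the $n$ subspaces obtained from $Z\otimes V^{\otimes(n-1)}$ by moving the first factor $V$ to each of the $n$ positions. If $N\subseteq A\otimes V$ is a submodule and $M=(A\otimes V)/N$, then right exactness gives
\begin{equation}\tag{\ref{pres}.1}
M^{\otimes n}=(A\otimes V^{\otimes n})/N^{[n]}.
\end{equation}
\end{chunk}

\begin{chunk}\textbf{Veronese and Segre Products.}\label{segre}
Let $A$ and $A'$ be standard graded $k$-algebras of positive dimension which are subrings of polynomial rings. Let $M$ and $M'$ be finitely generated graded modules of positive rank over $A$ and $A'$, generated in degree zero. Write $M^{(c)}=\bigoplus_s M_{cs}$ and $M\#M'=\bigoplus_s M_s\otimes M'_s$. These are modules over $A^{(c)}$ and $A\#A'$, again generated in degree zero.

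Present $M=(A\otimes V)/N$ and $M'=(A'\otimes V')/N'$ with $V$ and $V'$ in degree zero. The relations of $M^{(c)}$ in degree $s$ are $N_{cs}$, and those of $M\#M'$ are
$$N_s\otimes(A'_s\otimes V')+(A_s\otimes V)\otimes N'_s.$$
Reading (\ref{pres}.1) one degree at a time, we obtain
$$(M^{(c)})^{\otimes n}\cong (M^{\otimes n})^{(c)} \quad\text{and}\quad (M\#M')^{\otimes n}\cong M^{\otimes n}\#M'^{\otimes n}.$$
We record two consequences.
\begin{enumerate}[(i)]
\item $n\in\Sigma(M^{(c)})$ if and only if $\tors(M^{\otimes n})$ is zero in all degrees divisible by $c$.
\item $\Sigma(M\#M')=\Sigma(M)\cap\Sigma(M')$.
\end{enumerate}
Part (i) holds since a homogeneous element killed by a form $f$ is killed by $f^c$.

For (ii), put $Q=M^{\otimes n}$ and $Q'=M'^{\otimes n}$. If both are torsion-free, then they embed in free modules, so $Q\#Q'\subseteq Q\otimes Q'$ embeds in a free module over the domain $A\otimes A'$. Conversely, suppose that $fq=0$ with $0\neq q\in Q_s$ and $0\neq f\in A_i$. As $Q'$ has positive rank and is generated in degree zero, there is a nonzero $q'\in Q'_s$. Then $q\otimes q'$ is killed by $f\otimes f'$ for any nonzero $f'\in A'_i$. The same argument applies with $Q$ and $Q'$ interchanged.
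\end{chunk}

\begin{chunk}\textbf{Acyclicity Lemma.}\label{acyc}
Peskine and Szpiro \cite[I.1.8]{PS} proved the following. Let $0\to F_n\to\dots\to F_0\to 0$ be a complex of finite free modules over a local ring of depth at least $n$. If $\Ho_i(F)$ has finite length for all $i>0$, then $\Ho_i(F)=0$ for all $i>0$.
\end{chunk}

\begin{chunk}\textbf{The Generic Module.}\label{generic}
Fix $r\geq1$. Let $Y$ and $V$ be vector spaces with bases $y_1,\dots,y_r$ and $v_1,\dots,v_{2r}$, and let $\Lambda=k[x_{ai}: 1\leq a\leq r,\ 1\leq i\leq 2r]$ with its standard grading. Set
$$\varphi\colon \Lambda(-1)\otimes Y\to\Lambda\otimes V,\qquad \varphi(y_a)=\sum_i x_{ai}v_i, \qquad P=\coker(\varphi).$$
The ideal $I$ of maximal minors of $\varphi$ has height $r+1$; see \cite[\S 7.3]{BH}.

Let $F^{(n)}$ be the $n$th tensor power of the two-term complex $\varphi$. It has length $n$, and $\Ho_0(F^{(n)})=P^{\otimes n}$. Its terms are $F^{(n)}_j=\Lambda(-j)\otimes B^{(n)}_j$, where $B^{(n)}_j$ has as basis the words of length $n$ in the letters $y_a$ and $v_i$ with exactly $j$ letters of the form $y_a$. We claim:
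\begin{equation}\tag{\ref{generic}.1}
\text{If $n\leq r$, then $F^{(n)}$ resolves $P^{\otimes n}$, and $P^{\otimes n}$ is torsion-free.}
\end{equation}
Indeed, at a prime not containing $I$ the map $\varphi$ is split injective, so $F^{(n)}$ is acyclic there and $P^{\otimes n}$ is free. At a prime $\fp\supseteq I$ we have $\depth(\Lambda_\fp)>n$. Applying (\ref{acyc}) at a minimal prime of the support of $\Ho_{>0}(F^{(n)})$ shows that this support is empty. The Auslander--Buchsbaum formula then shows that no prime containing $I$ is associated to $P^{\otimes n}$. This proves the claim.

Write the matrix of $\varphi$ as $\binom{X_1}{X_2}$ with square blocks, and put
$$\pi=\bigl(-X_2\adj(X_1)\ \ \ \det(X_1)\,\mathrm{Id}\bigr)\colon\Lambda\otimes V\to\Lambda^r,\qquad \pi_n=\pi^{\otimes n}.$$
Then $\pi\varphi=0$, the entries of $\pi_n$ have degree $nr$, and $\pi_n$ induces a map $P^{\otimes n}\to\Lambda^{r^n}$ which is an isomorphism over the fraction field. Since $(P^{\otimes n})_0=V^{\otimes n}$, we deduce from (\ref{generic}.1) that
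\begin{equation}\tag{\ref{generic}.2}
\pi_n\colon V^{\otimes n}\to\Lambda^{r^n}\text{ is injective for } n\leq r.
\end{equation}
\end{chunk}

\begin{chunk}\textbf{Contraction.}\label{contr}
The differential of $F^{(n)}$ is given by linear maps $B^{(n)}_{j+1}\to\Lambda_1\otimes B^{(n)}_j$. These correspond to linear maps
$$\kappa^{(n)}_j\colon \Lambda_1^*\otimes B^{(n)}_{j+1}\to B^{(n)}_j.$$
For $n,j\in[1,r]$ we claim:
\begin{equation}\tag{\ref{contr}.1}
\coker(\kappa^{(n)}_j)\neq0 \text{ if and only if } n=j.
\end{equation}
If $n<j$, then the target is zero. If $n=j$, then the source is zero and the target is not.

Assume $j<n\leq r$, and let $x_{ai}^*$ be the basis of $\Lambda_1^*$ dual to the variables. For a word $w$, the image of $x^*_{ai}\otimes w$ is the signed sum of the words obtained from $w$ by changing one occurrence of $y_a$ to $v_i$. Let $w'$ be a word in $B^{(n)}_j$. Since $j<n$, it contains some letter $v_i$. Since $j<r$, some letter $y_a$ does not occur in it. Let $w$ be obtained from $w'$ by changing one occurrence of $v_i$ to $y_a$. Then $x_{ai}^*\otimes w$ maps to $\pm w'$, so $\kappa_j^{(n)}$ is surjective.
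\end{chunk}

We finish this section with a classical way to specialize many variables at once.

\begin{chunk}\textbf{Kronecker Substitution.}\label{kron}
Let $\delta\geq1$ and set $w_l=(\delta+1)^{l-1}$. The map $k[u_1,\dots,u_p]\to k[t]$ with $u_l\mapsto t^{w_l}$ is injective on polynomials of degree at most $\delta$, by the uniqueness of expansions in base $\delta+1$. The same holds for the map to $k[s_1,s_2]$ with $u_l\mapsto s_1^{w_l}s_2^{\beta-w_l}$, for any $\beta\geq w_p$.
\end{chunk}

\section{An application of the Acyclicity Lemma}

Over the regular ring $\Lambda$, rigidity of Tor forbids the gaps we are looking for. It does not forbid them in a single graded piece; see (\ref{contr}.1). In each of the next two proofs we pass to a ring over which one such piece accounts for all of the torsion.

\begin{thm}\label{curve}
Let $k$ be a field, let $r$ be a positive integer and let $\Sigma\subseteq[1,r]$. There are a $k$-subalgebra $A$ of finite codimension in $k[t]$ and a finitely generated $A$-module $M$ with the following properties, where $\fm=A\cap tk[t]$:
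\begin{enumerate}[\rm(i)]
\item $M_\fm$ has rank $r$ and is minimally generated by $2r$ elements, and
\item $\Sigma(M_\fm)=\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of (\ref{generic}) and divide the proof into three steps.

\vspace*{1ex}
\noindent\textsc{Step 1}. We construct a finitely generated graded submodule $U$ of a finite free $\Lambda$-module such that, for $n\in[1,r]$,
\begin{equation}\tag{\ref{curve}.1}
\tors(U\otimes_\Lambda P^{\otimes n})_0=0 \text{ if and only if } n\in\Sigma.
\end{equation}

Let $L$ be the graded $k$-dual of $\Lambda/\Lambda_{\geq2}$. Thus $L_{-1}=\Lambda_1^*$, $L_0=k$, and all other components are zero. Let $G$ be its minimal graded free resolution, with syzygy modules $\Omega^jL$. For $n,j\in[1,r]$ there is an exact sequence of graded modules
$$0\to\Tor_j^\Lambda(L,P^{\otimes n})\to\Omega^jL\otimes_\Lambda P^{\otimes n}\to G_{j-1}\otimes_\Lambda P^{\otimes n}.$$
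The first module has finite length, and the last is torsion-free by (\ref{generic}.1). Therefore the first module is the torsion submodule of the middle one.

By (\ref{generic}.1) again, it is the $j$th homology of $L\otimes_\Lambda F^{(n)}$. In internal degree $j$ and homological degrees $j+1$, $j$, $j-1$, this complex is
$$L_{-1}\otimes B^{(n)}_{j+1}\xrightarrow{\ \kappa_j^{(n)}\ } L_0\otimes B_j^{(n)}\longrightarrow L_1\otimes B^{(n)}_{j-1}=0.$$
So (\ref{contr}.1) shows that $\tors(\Omega^jL\otimes_\Lambda P^{\otimes n})_j$ is nonzero exactly when $n=j$. Consequently (\ref{curve}.1) holds for
$$U=\bigoplus_{j\in[1,r]\setminus\Sigma}(\Omega^jL)(j).$$

\vspace*{1ex}
\noindent\textsc{Step 2}. We restate (\ref{curve}.1) in terms of polynomials in one variable.

Let $z_1,\dots,z_p$ be a basis of a free module containing $U$, and view $U$ as a $\Lambda$-submodule of the polynomial ring $\Gamma=\Lambda[z_1,\dots,z_p]$. We keep writing $U_i$ for the graded components of $U$, and we extend $\pi_n$ linearly over $\Gamma$. Set
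$$Z=U_{-1}\cdot\varphi(Y)\subseteq U_0\otimes V,\qquad K_n=\ker\bigl(\pi_n\colon U_0\otimes V^{\otimes n}\to\Gamma^{r^n}\bigr).$$
Then $(U\otimes_\Lambda P^{\otimes n})_0=(U_0\otimes V^{\otimes n})/Z^{[n]}$. The map $U\otimes_\Lambda P^{\otimes n}\to\Gamma^{r^n}$ induced by $\pi_n$ is injective over the fraction field of $\Lambda$, so its kernel is the torsion submodule. Hence $Z^{[n]}\subseteq K_n$ and, for $n\in[1,r]$,
\begin{equation}\tag{\ref{curve}.2}
K_n=Z^{[n]}\text{ if and only if } n\in\Sigma.
\end{equation}

Choose $\delta\geq r$ which bounds the total degrees in $\Gamma$ of the elements of $U_0$, and of the entries of the vectors in $\pi_n(V^{\otimes n})$ and $\pi_n(U_0\otimes V^{\otimes n})$ for all $n\leq r$. By (\ref{kron}) there is a $k$-algebra map $\theta\colon\Gamma\to k[t]$ which is injective on polynomials of degree at most $\delta$. Choose an integer $m$ larger than the degrees of the images of all these polynomials.

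Let $\bar\pi$ and $\bar\pi_n$ be the matrices obtained by applying $\theta$ to $\pi$ and $\pi_n$. Put $\cN=\ker(\bar\pi)\subseteq k[t]\otimes V$, and note that $\theta(Z)\subseteq\cN$. Since $\theta(\det X_1)\neq0$, the module $(k[t]\otimes V)/\cN$ is free of rank $r$, and $\bar\pi$ embeds it in $k[t]^r$. Its $n$th tensor power is then free and embeds in $k[t]^{r^n}$. By (\ref{pres}.1) this says that
\begin{equation}\tag{\ref{curve}.3}
\ker(\bar\pi_n)=\cN^{[n]}.
\end{equation}

\vspace*{1ex}
\noindent\textsc{Step 3}. Define
$$A=k\oplus t^m\theta(U_0)\oplus t^{2m}k[t],\qquad N=t^m\theta(Z)\oplus t^{2m}\cN,\qquad M=(A\otimes V)/N.$$
The sums are direct by the choice of $m$. Since $\fm\subseteq t^mk[t]$, we have $\fm^2\subseteq t^{2m}k[t]$, so $A$ is a subalgebra of finite codimension in $k[t]$. Moreover
$$t^{2m}\cN\subseteq N\subseteq t^m\cN \quad\text{and}\quad N\subseteq\fm\otimes V.$$
It follows that $\fm N\subseteq t^{2m}\cN$, so $N$ is an $A$-submodule. It also follows that (i) holds.

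Let $n\in[1,r]$. By (\ref{pres}.1), $M^{\otimes n}$ is the quotient of $A\otimes V^{\otimes n}$ by
$$N^{[n]}=t^m\theta(Z^{[n]})\oplus t^{2m}\cN^{[n]}.$$
The map $M^{\otimes n}\to k[t]^{r^n}$ induced by $\bar\pi_n$ is an isomorphism over $k(t)$, so its kernel is $\tors(M^{\otimes n})$. Every element of $A\otimes V^{\otimes n}$ is uniquely of the form
$$\xi=\xi_0+t^m\theta(\xi_1)+t^{2m}\xi_2$$
with $\xi_0\in V^{\otimes n}$, $\xi_1\in U_0\otimes V^{\otimes n}$ and $\xi_2\in k[t]\otimes V^{\otimes n}$. Its image is
$$\bar\pi_n(\xi)=\theta(\pi_n\xi_0)+t^m\theta(\pi_n\xi_1)+t^{2m}\bar\pi_n(\xi_2).$$
The three summands involve only powers of $t$ with exponents in $[0,m)$, $[m,2m)$ and $[2m,\infty)$, respectively. So $\bar\pi_n(\xi)=0$ if and only if all three vanish. By the choice of $\theta$, together with (\ref{generic}.2) and (\ref{curve}.3), this happens if and only if $\xi_0=0$, $\xi_1\in K_n$ and $\xi_2\in\cN^{[n]}$. Therefore
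$$\tors(M^{\otimes n})\cong K_n/Z^{[n]}.$$
This module is killed by $\fm$, because $\fm\cdot t^m\theta(K_n)\subseteq t^{2m}\cN^{[n]}$. Hence it is unchanged by localization at $\fm$. Now (\ref{curve}.2) gives $\Sigma(M_\fm)\cap[1,r]=\Sigma$. Finally, $\Sigma(M_\fm)\subseteq[1,r]$ by (i) and (\ref{alt}).
\end{proof}

In the next proof the role of $L$ is played by the top local cohomology module of a polynomial ring.

\begin{thm}\label{normal}
Let $k$ be an infinite field and let $\Sigma$ be a finite set of positive integers. There are a Segre product $A$ of Veronese subrings of polynomial rings over $k$ and a finitely generated graded $A$-module $M$ with the following properties, where $\fm$ is the homogeneous maximal ideal:
\begin{enumerate}[\rm(i)]
\item $A_\fm$ is a normal Cohen--Macaulay domain with an isolated singularity,
\item $M_\fm$ is not free, but is free on the punctured spectrum, and
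\item $\Sigma(M_\fm)=\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
The torsion submodule of a graded module is graded, so it vanishes if and only if it vanishes at the homogeneous maximal ideal. We may therefore work with graded modules throughout.

Let $r\geq2$ and $j\in[1,r]$. We first construct a module $M_j$ over a Veronese subring of a polynomial ring. It will be generated in degree zero, will define a vector bundle of positive rank on projective space, and will satisfy
\begin{equation}\tag{\ref{normal}.1}
\Sigma(M_j)=[1,r]\setminus\{j\}.
\end{equation}

\vspace*{1ex}
\noindent\textsc{Case 1}. Assume $j\geq2$. Let $S=k[s_1,\dots,s_j]$, with homogeneous maximal ideal $\fn$. For large $\beta$ there is a $k$-algebra map $\psi\colon\Lambda\to S$, sending the variables to forms of degree $\beta$, such that
\begin{enumerate}[(a)]
\item $\psi$ is injective on polynomials of degree at most $r^2$, and
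\item $\psi(I)S$ is $\fn$-primary.
\end{enumerate}
To see this, consider the affine space of all choices of forms. Condition (a) is open, and it can be satisfied by (\ref{kron}). At a given point of $\mathbb{P}^{j-1}$, the choices for which $\psi(I)$ vanishes form a closed set of codimension $r+1$, because evaluation at the point maps onto the space of matrices. As $r+1>j-1$, condition (b) holds on a dense open set. Since $k$ is infinite, (a) and (b) can be satisfied together.

Put $Q=S\otimes_\Lambda P$, with generators in degree zero, and $C=S\otimes_\Lambda F^{(n)}$. Thus $C_i=S(-i\beta)\otimes B_i^{(n)}$ and $\Ho_0(C)=Q^{\otimes n}$. By (b), $Q$ is locally free of rank $r$ away from $\fn$, and $\Ho_i(C)$ has finite length for $i>0$. Hence $\tors(Q^{\otimes n})=\Ho^0_\fn(Q^{\otimes n})$. The triangle $\tau_{\geq1}C\to C\to Q^{\otimes n}$ identifies this module with $\Ho_0(\mathbf{R}\Gamma_\fn C)$. The only nonzero local cohomology module of $S$ is $E=\Ho^j_\fn(S)$, so we obtain
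\begin{equation}\tag{\ref{normal}.2}
\tors(Q^{\otimes n})\cong\Ho_j(E\otimes_SC).
\end{equation}
Recall that $E_s=0$ for $s>-j$, that $E_{-j}=k$, and that multiplication gives a perfect pairing $S_\beta\times E_{-j-\beta}\to E_{-j}$.

Set $c=j\beta-j$, which is positive, and let $n\in[1,r]$. We examine $\tors(Q^{\otimes n})$ in the degrees $s\geq0$ that are divisible by $c$.

If $s>c$, then $(E\otimes_SC_j)_s=E_{s-j\beta}\otimes B_j^{(n)}=0$. So there is no torsion in degree $s$.

If $s=c$, then (\ref{normal}.2) identifies the torsion with the cokernel of
$$E_{-j-\beta}\otimes B_{j+1}^{(n)}\to E_{-j}\otimes B_j^{(n)},$$
since the next term $E_{\beta-j}\otimes B^{(n)}_{j-1}$ is zero. By (a), the map $E_{-j-\beta}=S_\beta^*\to\Lambda_1^*$ is surjective, so this cokernel is $\coker(\kappa_j^{(n)})$. By (\ref{contr}.1) it is nonzero exactly when $n=j$.

If $s=0$, then $(Q^{\otimes n})_0=V^{\otimes n}$. The matrix $\psi(\pi_n)$ defines a map $Q^{\otimes n}\to S^{r^n}$. This map is injective on $V^{\otimes n}$ by (a) and (\ref{generic}.2), as the entries of $\pi_n$ have degree $nr\leq r^2$. So there is no torsion in degree zero.

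Let $M_j=Q^{(c)}$, a module over $S^{(c)}$. By (\ref{segre})(i) we have $\Sigma(M_j)\cap[1,r]=[1,r]\setminus\{j\}$. As $M_j$ has rank $r$ and $2r$ minimal generators, (\ref{alt}) now gives (\ref{normal}.1).

\vspace*{1ex}
\noindent\textsc{Case 2}. Assume $j=1$. Case 1, with $2r$ in place of $r$, provides a module $M'$ with $\Sigma(M')=[1,2r]\setminus\{2\}$. Then $M_1=M'^{\otimes2}$ satisfies (\ref{normal}.1) and has the other required properties.

\vspace*{1ex}
To finish, choose $r\geq2$ larger than every element of $\Sigma$. Let $M$ be the Segre product of the modules $M_j$ with $j\in[1,r]\setminus\Sigma$, and let $A$ be the Segre product of their rings. Then $\Sigma(M)=\Sigma$ by (\ref{normal}.1) and (\ref{segre})(ii). In particular $M_\fm$ is not free.

The ring $A$ is a normal affine semigroup ring, so it is Cohen--Macaulay by Hochster's theorem \cite[6.3.5]{BH}. It is the homogeneous coordinate ring of a product of projective spaces, on which $M$ defines an external tensor product of vector bundles. Hence $A_\fm$ is regular, and $M_\fm$ is free, on the punctured spectrum.
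\end{proof}

\section{Applications of Theorem \ref{curve}}

Combining Theorems \ref{rank} and \ref{curve}, we obtain a complete description of the sets $\Sigma(M)$.

\begin{cor}\label{class}
Let $r$ be a positive integer. A set of positive integers equals $\Sigma(M)$ for some nonfree finitely generated module $M$ of rank $r$ over a local domain if and only if it is contained in $[1,r]$.
\end{cor}

We turn to depth. As in \cite{HNTT}, we write a given function as a sum of simple ones and add depths by introducing new variables.

\begin{cor}\label{depthfn}
Let $k$ be a field and let $f\colon\mathbb{Z}_{>0}\to\mathbb{Z}_{\geq0}$ be eventually constant. There are a localization $T$ of a polynomial ring over $k$ and a nonzero finitely generated $T$-module $M$ such that $\depth(M^{\otimes n})=f(n)$ for all $n\geq1$.
\end{cor}

\begin{proof}
Call a function $g$ \emph{realizable} if there are a finitely generated $k$-algebra $A$, a maximal ideal $\fm$ with residue field $k$, and a finitely generated $A$-module $M$ with $M_\fm\neq0$ such that $\depth(M_\fm^{\otimes n})=g(n)$ for all $n$. Writing $A$ as a quotient of a polynomial ring changes neither tensor powers nor depths. So it suffices to show that $f$ is realizable.

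Sums of realizable functions are realizable. Indeed, $(M\otimes M')^{\otimes n}=M^{\otimes n}\otimes M'^{\otimes n}$ over $A\otimes A'$, and depths add by the K\"unneth formula for Koszul homology. Now $f$ is a finite sum of indicator functions of finite sets and of sets of the form $\{n: n\geq m\}$.

A nonzero module over a one-dimensional local domain has depth one if it is torsion-free, and depth zero otherwise. Hence Theorem \ref{curve} realizes the indicator function of every finite set, including the empty set.

For the set $\{n:n\geq m\}$, let $W$ have basis $w_1,\dots,w_m$, and put $w_i=0$ for all other integers $i$. Let $A=k[t]\oplus W$ with $tW=W^2=0$, and let $\fm=(t)+W$. Let $M$ be generated by $e_0$ and $e_1$, with the relations $w_ie_0=w_{i+1}e_1$ for all $i$. By (\ref{pres}.1), $M^{\otimes n}$ is the direct sum of a free $k[t]$-module of rank $2^n$ and a submodule $W_n$ killed by $\fm$. Here $W_n$ is spanned by the elements $w_i\otimes e_\epsilon$ with $\epsilon\in\{0,1\}^n$, subject to
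$$w_i\otimes e_\epsilon=w_{i+1}\otimes e_{\epsilon'}$$
whenever $\epsilon'$ arises from $\epsilon$ by changing a $0$ to a $1$.

Write $|\epsilon|$ for the number of ones in $\epsilon$. For each integer $l$, these relations identify all the elements $w_{l+|\epsilon|}\otimes e_\epsilon$ with one another, and they impose nothing else. The resulting class is nonzero if and only if $1\leq l$ and $l+n\leq m$. Thus $W_n\neq0$ if and only if $n<m$. So $M_\fm^{\otimes n}$ has depth zero for $n<m$ and depth one for $n\geq m$.
\end{proof}

The modules in Corollary \ref{depthfn} are in general torsion modules over $T$, so there is no conflict with Theorem \ref{AL}.

We finish by returning to the exponent proposed by Vasconcelos, in dimension one. Part (i) below is a direct consequence of the argument of \cite{CIPW}. Part (ii) uses a simpler form of the construction in Theorem \ref{curve}.

\begin{prop}\label{sharp}
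Let $e\geq2$ be an integer.
\begin{enumerate}[\rm(i)]
\item If $M$ is a nonfree finitely generated module over a one-dimensional local domain of multiplicity $e$, then $\Sigma(M)\subseteq[1,e-1]$.
\item There is such a module with $\Sigma(M)=[1,e-1]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose a nonzero relation $\sum a_im_i=0$ among minimal generators of $M$. The ideal of coefficients is a Cohen--Macaulay module of rank one, so it needs at most $e$ generators. After renumbering, it is generated by $a_1,\dots,a_s$ with $s\leq e$. Write $a_l=\sum_{i\leq s}c_{li}a_i$ for $l>s$, and put $m_i'=m_i+\sum_{l>s}c_{li}m_l$. Then $m_1',\dots,m_s'$ are part of a minimal generating set and $\sum_{i\leq s}a_im_i'=0$. Now (\ref{alt}) applies.

(ii) Let $k=\mathbb{Q}$, let $K$ be a number field of degree $e$, and put $A=k\oplus tK[t]$ and $\fm=tK[t]$. Since $\fm^2=t\fm$ and $\dim_k(\fm/\fm^2)=e$, the ring $A_\fm$ has multiplicity $e$.

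Let $V=K$, viewed as a $k$-vector space. Let $\varepsilon\in K\otimes V$ be the idempotent that splits the multiplication map $K\otimes K\to K$. Put
$$\cE=(K\otimes V)/K\varepsilon \quad\text{and}\quad M=(A\otimes V)/tK[t]\varepsilon.$$
Then $M_\fm$ has rank $e-1$ and $e$ minimal generators, so it is not free. By (\ref{pres}.1) we have $M^{\otimes n}=V^{\otimes n}\oplus t\,\cE^{\otimes n}[t]$, where $\cE^{\otimes n}$ is formed over $K$. The torsion submodule of $M^{\otimes n}$ is therefore the kernel of $V^{\otimes n}\to\cE^{\otimes n}$.

Extend scalars to $\mathbb{C}$, and let $\varepsilon_1,\dots,\varepsilon_e$ be the primitive idempotents of $\mathbb{C}\otimes V=\mathbb{C}^e$. The map becomes
$$(\mathbb{C}^e)^{\otimes n}\to\bigoplus_{i=1}^e(\mathbb{C}^e/\mathbb{C}\varepsilon_i)^{\otimes n}.$$
Its kernel is spanned by the words of length $n$ in which every $\varepsilon_i$ occurs. There are no such words when $n<e$. Together with (i), this gives $\Sigma(M_\fm)=[1,e-1]$.
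\end{proof}

\end{document}
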